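\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\cube}{\{\pm1\}^n}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Fourier Growth Bounds\\ for Communication Protocols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The XOR-fiber of a two-party protocol maps $z\in\cube$ to the average output of the protocol on input pairs whose entrywise product is $z$. Girish, Sinha, Tal, and Wu (FOCS 2023) proved that, for protocols communicating $d$ bits, the $\ell_1$-Fourier weight of this function is $O(\sqrt d)$ at level one and $O(d^{3/2}\log^3 n)$ at level two.

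We give a short, self-contained proof of both bounds. It stays on the Boolean cube, never modifies the protocol, and needs only Jensen's inequality and the chain rule for relative entropy. It improves the level-two bound to $O(d^{3/2}\sqrt{\log n}+d\log n)$, and it applies to every matrix with entries in $[0,1]$ and nonnegative rank at most $2^d$.

The main step is an inequality for a single rectangle, proved by exposing Alice's and Bob's coordinates in opposite orders. It gives a level-one bound that is nearly linear in the acceptance probability. Level two follows by applying this bound $2n$ times.
\end{abstract}

\section{Introduction}\label{sec:intro}

Every function $f\colon\cube\to\mathbb R$ has a Fourier expansion $f(z)=\sum_{S\subseteq[n]}\widehat f(S)z_S$, where $z_S=\prod_{i\in S}z_i$. Its \emph{level-$k$ Fourier growth} is
\[
L_{1,k}(f)=\sum_{|S|=k}\bigl|\widehat f(S)\bigr|.
\]
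Upper bounds on this quantity for a model of computation lead to learning algorithms~\cite{Man95}, pseudorandom generators~\cite{CHLT19}, and separations from quantum computation~\cite{RT19}. For the last two applications, the second level is enough.

\paragraph*{XOR Functions.}
Suppose Alice holds $x\in\cube$, Bob holds $y\in\cube$, and they want to evaluate a partial function of the entrywise product $x\odot y$. If a protocol solves this problem, averaging its output over all inputs with a given product recovers the function. One can therefore prove communication lower bounds by bounding the Fourier growth of such averages.

\begin{definition}[\cite{GSTW23}]\label{def:fiber}
The \emph{XOR-fiber} of a protocol $\Ccal\colon\cube\times\cube\to\{\pm1\}$ is the function $h(z)=\E[\Ccal(x,y)\mid x\odot y=z]$, where $x$ and $y$ are independent and uniform.
\end{definition}

\paragraph*{Related Works.}
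For decision trees of depth $d$, the first two levels are bounded by $O(\sqrt d)$ and $O(d\sqrt{\log n})$~\cite{OS07,Tal20,SSW21}. Parity decision trees obey the same bounds up to logarithmic factors~\cite{BTW15,GTW21}. For XOR-fibers of $d$-bit protocols, Girish, Raz, and Tal~\cite{GRT21} obtained $O(d^2)$ at level two by bounding each rectangle separately.

Girish, Sinha, Tal, and Wu~\cite{GSTW23} proved $L_{1,1}(h)=O(\sqrt d)$ and $L_{1,2}(h)=O(d^{3/2}\log^3n)$. They move the protocol to Gaussian space, insert ``cleanup'' rounds in which the players reveal linear or quadratic forms of their inputs, and bound the quadratic variation of a martingale on the new protocol tree. Controlling the number of added rounds takes a stopping-time analysis. At level two it also takes finite-precision messages and a vector-valued Hanson--Wright inequality.

Level one has another proof. Hadar, Liu, Polyanskiy, and Shayevitz~\cite{HLPS19} used a symmetric strong data-processing inequality to show that the relative entropy between the transcripts on $\rho$-correlated and on independent inputs is $O(\rho^2d)$. Pinsker's inequality and the limit $\rho\to0$ turn this into the level-one bound. The authors of~\cite{GSTW23} also mention an information-theoretic argument for level one, and report that it does not appear to extend to level two. We know of no proof of the level-two bound other than theirs. Related recent work includes the gap-majority lemmas of Sawettamalya and Yu~\cite{SY26}, proved through conditional variances, and Wang's Gaussian moment bounds over rectangle partitions for the Vector-in-Subspace problem~\cite{Wan26}.

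\subsection{Main Results}

We reprove both main theorems of~\cite{GSTW23}, the second with a better dependence on $n$. Throughout, $n\ge2$ and $d\ge1$.

\begin{theorem}\label{thm:one}
The XOR-fiber $h$ of any deterministic protocol with at most $d$ bits of communication satisfies $L_{1,1}(h)=O(\sqrt d)$.
\end{theorem}

\begin{theorem}\label{thm:two}
The XOR-fiber $h$ of any deterministic protocol with at most $d$ bits of communication satisfies $L_{1,2}(h)=O\bigl(d^{3/2}\sqrt{\log n}+d\log n\bigr)$. In particular, $L_{1,2}(h)=O(d^{3/2}\log n)$.
\end{theorem}

Both statements pass to randomized protocols by convexity of $L_{1,k}$. We derive them from a single inequality. Let $\Rcal_N$ be the class of functions $F\colon\cube\times\cube\to[0,1]$ of \emph{nonnegative rank} at most $N$, that is, those that can be written as
\[
F(x,y)=\sum_{\ell=1}^N f_\ell(x)\,g_\ell(y)\qquad\text{with all } f_\ell,g_\ell\ge0 .
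\]
Let $\nu$ be the uniform distribution on pairs $(x,y)$. We call $\E_\nu[F]$ the \emph{mean} of $F$.

\begin{theorem}[Level-One Inequality for Nonnegative Rank]\label{thm:rank}
If $F\in\Rcal_N$ has mean $\delta>0$, then
\[
\sum_{i=1}^n\bigl|\E_\nu[F(x,y)\,x_iy_i]\bigr|\le 6\,\delta\sqrt{\ln(1/\delta)\,\ln(N/\delta)} .
\]
\end{theorem}

The only property of a $d$-bit protocol that we use is that the indicator of its accepting set lies in $\Rcal_{2^d}$. Thus Theorems~\ref{thm:one} and~\ref{thm:two} hold for the XOR-fiber of every function in this class.

\subsection{Applications and Connections}\label{sec:connections}

The applications in~\cite{GSTW23} use the two bounds as black boxes, so they follow from the proof given here. They include the coin theorem for XOR-fibers, the $\Omega(n)$ lower bound for Gap-Hamming, and the $\widetilde\Omega(n^{1/3})$ lower bound for the XOR-lift of Forrelation.

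We use no result of~\cite{GSTW23} or of the papers below, but several of our ideas have earlier sources.
\begin{itemize}
\item Conditioning on a prefix of one input and a suffix of the other is standard in direct-sum arguments; see Barak, Braverman, Chen, and Rao~\cite{BBCR13}. Courtade, Fathi, and Mikulincer~\cite{CFM24} coupled two measures on $\mathbb R^n$ through time reversal to prove the symmetrized Talagrand inequality, and Lehec~\cite{Leh25} simplified their argument. Our coupling is a discrete counterpart of this idea.
\item Our inequality for one rectangle (Lemma~\ref{lem:rectangle}) is a Boolean relative of the Gaussian correlation inequality of Chakrabarti and Regev~\cite{CR12}, and of the improved reverse hypercontractivity of Nakamura and Tsuji~\cite{NT22,NT24}.
\item Bounding squared biases by relative entropy is the method of Impagliazzo, Moore, and Russell~\cite{IMR14}. Tracking the acceptance probability in order to pass from one Fourier level to the next is familiar from decision trees~\cite{Tal20,SSW21}.
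\end{itemize}

\paragraph*{Paper Organization.}
Section~\ref{sec:overview} explains the idea. The complete proof consists of Sections~\ref{sec:prelim}, \ref{sec:one}, and~\ref{sec:two}. Section~\ref{sec:further} records what the same argument gives at higher levels.

\section{Proof Overview}\label{sec:overview}

For this overview, assume that all rectangles of the protocol have measure about $2^{-d}$ and that the Fourier coefficients being summed are nonnegative.

\subsection{Level-One Fourier Growth}

The level-one sum is controlled by the biases $Z_R=\sum_i\E[x_iy_i\mid (x,y)\in R]$ of the rectangles $R$. A single bias can be of order $d$, so we need a constraint that links different rectangles. We use the simplest one: when the inputs are made $\rho$-correlated, the probabilities of the rectangles still add up to one. We show that this change multiplies the probability of $R$ by at least
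\[
\exp\bigl(\rho Z_R-O(\rho^2d)\bigr).
\]
Hence $Z_R$ has sub-Gaussian tails at scale $\sqrt d$.

The multiplier is the average over $R$ of $P=\prod_i(1+\rho x_iy_i)$. Applying Jensen's inequality to it directly loses about $\rho^2$ in every coordinate, even those that $R$ does not constrain. To avoid this, we first reweight $R$ so that the unpredictable parts of $x_i$ and $y_i$ are correlated. The loss is then proportional to the squares of the predictable parts, whose total is $O(d)$. Predicting $x$ from left to right and $y$ from right to left makes this reweighting easy to compute with.

\subsection{Level-Two Fourier Growth}

Consider first a decision tree of depth $d$, and let $\delta_j$ be the probability that it queries $z_j$. Only the leaves that query $z_j$ contribute to the coefficients $\widehat h(\{i,j\})$. A level-one bound for these leaves shows that their contribution is roughly $\delta_j\sqrt{d\log(1/\delta_j)}$. Since $\sum_j\delta_j\le d$, the total is roughly $d^{3/2}\sqrt{\log n}$.

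In a rectangle, we replace the indicator of querying $z_j$ by $|a_jb_j|$, where $a_j$ and $b_j$ are the conditional means of $x_j$ and $y_j$ given the earlier coordinates. These weights also sum to $O(d)$ on average. Moreover, $a_j$ depends only on $x$ and $b_j$ only on $y$. Multiplying each rectangle by the positive or negative part of $a_jb_j$ therefore at most doubles the number of terms, and Theorem~\ref{thm:rank} applies again.

\section{Preliminaries}\label{sec:prelim}

\paragraph*{Notation.}
We write $x_{<i}=(x_1,\dots,x_{i-1})$ and $x_{>i}=(x_{i+1},\dots,x_n)$. For a real number $t$, let $t^+=\max(t,0)$ and $t^-=\max(-t,0)$. A conditional mean given an event of probability zero is set to $0$. For a real function $F$ on pairs $(x,y)$, define
\[
\Lambda_k(F)=\sum_{|S|=k}\bigl|\E_\nu[F\cdot x_Sy_S]\bigr| .
\]

\paragraph*{Protocols.}
Let $\Ccal$ be a deterministic $d$-bit protocol with XOR-fiber $h$, and put $F=(1+\Ccal)/2$. The accepting leaves of $\Ccal$ form at most $2^d$ disjoint rectangles, and $F$ is the sum of their indicators. Also $\widehat h(S)=\E_\nu[\Ccal\cdot x_Sy_S]$, because $x\odot y$ is uniform. Therefore
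\begin{equation}\label{eq:protocol}
F\in\Rcal_{2^d}\qquad\text{and}\qquad L_{1,k}(h)=2\Lambda_k(F)\quad\text{for all }k\ge1 .
\end{equation}

\paragraph*{Relative Entropy.}
A distribution $\mu$ on pairs $(x,y)$ is \emph{rectangular} if $x$ and $y$ are independent under $\mu$. Its relative entropy with respect to $\nu$ is $D(\mu)=\E_\mu[\ln(\mu(x,y)/\nu(x,y))]$. We need two standard facts.

\begin{fact}\label{fct:entropy}
Let $\mu$ be rectangular. Order the coordinates of $x$ arbitrarily, and let $a_i$ be the conditional mean of $x_i$ given the coordinates of $x$ that precede it. Define $b_i$ in the same way for $y$, using a possibly different order. Then $\sum_i\E_\mu[a_i^2+b_i^2]\le2D(\mu)$.
\end{fact}

\begin{proof}
A sign with mean $t$ has relative entropy $\phi(t)=\frac{1+t}2\ln(1+t)+\frac{1-t}2\ln(1-t)$ with respect to a uniform sign. By independence and the chain rule, $D(\mu)=\sum_i\E_\mu[\phi(a_i)+\phi(b_i)]$. Finally, $\phi(t)\ge t^2/2$, since $\phi(0)=\phi'(0)=0$ and $\phi''(t)=1/(1-t^2)\ge1$.
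\end{proof}

\begin{fact}\label{fct:mixture}
Let $F=\sum_\ell f_\ell g_\ell\in\Rcal_N$ have mean $\delta>0$, with zero terms omitted. Put $p_\ell=\E_\nu[f_\ell g_\ell]$, so that $\sum_\ell p_\ell=\delta$. Let $\mu_\ell$ be the rectangular distribution with density $f_\ell g_\ell/p_\ell$ with respect to $\nu$. Then $\sum_\ell p_\ell D(\mu_\ell)\le\delta\ln(N/\delta)$.
\end{fact}

\begin{proof}
Since $f_\ell g_\ell\le F\le1$, we have $D(\mu_\ell)\le\ln(1/p_\ell)$. By concavity of the logarithm, $\sum_\ell(p_\ell/\delta)\ln(1/p_\ell)\le\ln(N/\delta)$.
\end{proof}

\section{Level-One Fourier Growth}\label{sec:one}

This section proves Theorems~\ref{thm:rank} and~\ref{thm:one}. Both rest on the next lemma, which we prove in Section~\ref{sec:coupling}.

\begin{lemma}[Rectangle Inequality]\label{lem:rectangle}
Let $\mu$ be rectangular, let $\eta\in\cube$, and let $0\le\rho\le1/5$. Then
\[
\ln\E_\mu\Bigl[\prod_{i=1}^n(1+\rho\eta_ix_iy_i)\Bigr]\ \ge\ \rho\sum_{i=1}^n\eta_i\E_\mu[x_iy_i]-\frac52\rho^2D(\mu).
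\]
\end{lemma}

\subsection{Summing over the Rectangles}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
If $\delta=1$, then $F\equiv1$ and both sides vanish, so assume $\delta<1$. Take $p_\ell$ and $\mu_\ell$ from Fact~\ref{fct:mixture}. Choose signs $\eta_i$ such that
\[
\Lambda_1(F)=\sum_i\eta_i\E_\nu[F\cdot x_iy_i]=\sum_\ell p_\ell\sum_i\eta_i\E_{\mu_\ell}[x_iy_i].
\]
For $0<\rho\le1/5$, the function $P=\prod_i(1+\rho\eta_ix_iy_i)$ is positive and has mean $1$. Since $F\le1$, we get $1\ge\E_\nu[FP]=\sum_\ell p_\ell\E_{\mu_\ell}[P]$. Divide by $\delta$ and take logarithms. Concavity, followed by Lemma~\ref{lem:rectangle} and Fact~\ref{fct:mixture}, gives
\[
\ln(1/\delta)\ \ge\ \sum_\ell\frac{p_\ell}{\delta}\ln\E_{\mu_\ell}[P]\ \ge\ \frac{\rho\,\Lambda_1(F)}{\delta}-\frac52\rho^2\ln(N/\delta).
\]
The choice $\rho=\frac15\sqrt{\ln(1/\delta)/\ln(N/\delta)}\le\frac15$ yields $\Lambda_1(F)\le\frac{11}2\,\delta\sqrt{\ln(1/\delta)\ln(N/\delta)}$.
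\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $F$ be as in~\eqref{eq:protocol}. We may assume that its mean $\delta$ is positive. By Theorem~\ref{thm:rank} with $N=2^d$,
\[
L_{1,1}(h)\le12\,\delta\sqrt{\ln(1/\delta)\bigl(d+\ln(1/\delta)\bigr)}=O(\sqrt d),
\]
because $\delta^2\ln(1/\delta)$ and $\delta^2\ln^2(1/\delta)$ are bounded on $(0,1]$.
\end{proof}

\subsection{Coupling in Opposite Orders (Proof of Lemma~\ref{lem:rectangle})}\label{sec:coupling}

All expectations in this proof are under $\mu$. Define
\[
a_i=\E[x_i\mid x_{<i}],\qquad \xi_i=x_i-a_i,\qquad\qquad b_i=\E[y_i\mid y_{>i}],\qquad \zeta_i=y_i-b_i,
\]
and
\[
P_i=1+\rho\eta_ix_iy_i,\qquad Q_i=1+\rho\eta_i\xi_i\zeta_i,\qquad P=\prod_iP_i,\qquad Q=\prod_iQ_i .
\]
Since $|\xi_i|,|\zeta_i|\le2$, we have $P_i\ge4/5$ and $Q_i\ge1/5$. Both $P_i$ and $Q_i$ are functions of $(x_{\le i},y_{\ge i})$.

\paragraph*{The Reweighting.}
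We claim that for every $i$ and every function $G$ of $(x_{\le i},y_{\ge i})$,
\begin{equation}\label{eq:local}
\E[QG]=\E[Q_iG].
\end{equation}
After expanding $\prod_{j\ne i}Q_j$, it suffices to show that $\E[Q_iG\,\xi_S\zeta_S]=0$ for every nonempty $S\subseteq[n]\setminus\{i\}$. If $m=\max S$ exceeds $i$, condition on $x_{<m}$ and $y$. This fixes every factor except $\xi_m$, whose conditional mean is zero because $x$ and $y$ are independent. Otherwise $m=\min S$ is less than $i$, and we condition on $y_{>m}$ and $x$. This fixes every factor except $\zeta_m$, whose conditional mean is again zero. This proves~\eqref{eq:local}.

Taking $G=1$ gives $\E[Q]=1+\rho\eta_i\E[\xi_i]\E[\zeta_i]=1$. Thus $Q$ is a probability density with respect to $\mu$.

\paragraph*{Jensen's Inequality.}
Apply Jensen's inequality under the density $Q$, and then~\eqref{eq:local} with $G=\ln(P_i/Q_i)$:
\[
\ln\E[P]=\ln\E\Bigl[Q\cdot\frac PQ\Bigr]\ \ge\ \sum_i\E\Bigl[Q\ln\frac{P_i}{Q_i}\Bigr]=\sum_i\E\Bigl[Q_i\ln\frac{P_i}{Q_i}\Bigr].
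\]
For $p,q>0$, the bound $\ln(p/q)\ge1-q/p$ gives $q\ln(p/q)\ge(p-q)-(p-q)^2/p$. As $P_i\ge4/5$, it follows that
\begin{equation}\label{eq:jensen}
\ln\E[P]\ \ge\ \sum_i\E[P_i-Q_i]-\frac54\sum_i\E\bigl[(P_i-Q_i)^2\bigr].
\end{equation}

\paragraph*{Final Bound.}
Since $\E[Q_i]=1$, we have $\E[P_i-Q_i]=\rho\eta_i\E[x_iy_i]$. For the second moments, put $\alpha_i=\E[a_i^2]$ and $\beta_i=\E[b_i^2]$. The identity $\E[x_ia_i]=\alpha_i$ gives $\E[x_i\xi_i]=\E[\xi_i^2]=1-\alpha_i$. Likewise $\E[y_i\zeta_i]=\E[\zeta_i^2]=1-\beta_i$. By independence of $x$ and $y$,
\[
\E\bigl[(x_iy_i-\xi_i\zeta_i)^2\bigr]=1-(1-\alpha_i)(1-\beta_i)\le\alpha_i+\beta_i .
\]
Fact~\ref{fct:entropy} now shows that $\sum_i\E[(P_i-Q_i)^2]\le2\rho^2D(\mu)$. Substituting into~\eqref{eq:jensen} proves the lemma.\qed

\section{Level-Two Fourier Growth}\label{sec:two}

We deduce Theorem~\ref{thm:two} from Theorem~\ref{thm:rank}. The following lemma lowers the level by one, at the price of doubling the rank and multiplying the total mean by at most $\ln(N/\delta)$.

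\begin{lemma}[Level Reduction]\label{lem:reduction}
Let $F\in\Rcal_N$ have mean $\delta>0$. There are $G_1,\dots,G_{2n}\in\Rcal_{2N}$ such that
\[
\sum_{j=1}^{2n}\E_\nu[G_j]\le\delta\ln(N/\delta)
\qquad\text{and}\qquad
\Lambda_{k+1}(F)\le\sum_{j=1}^{2n}\Lambda_k(G_j)\quad\text{for all }k\ge1 .
\]
\end{lemma}

\subsection{Summing the Level-One Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $F$ be as in~\eqref{eq:protocol}, with mean $\delta>0$, and apply Lemma~\ref{lem:reduction} with $N=2^d$. Let $\delta_j$ be the mean of $G_j$. Then $\sum_j\delta_j\le\delta\ln(2^d/\delta)\le d+1$.

If $\delta_j<n^{-2}$, then trivially $\Lambda_1(G_j)\le n\delta_j<1/n$. Otherwise Theorem~\ref{thm:rank} gives $\Lambda_1(G_j)\le6\delta_j\sqrt{\ln(n^2)\ln(2^{d+1}n^2)}$. Summing over the $2n$ functions,
\[
\tfrac12L_{1,2}(h)=\Lambda_2(F)\le2+6(d+1)\sqrt{\ln(n^2)\ln(2^{d+1}n^2)}=O\bigl(d^{3/2}\sqrt{\log n}+d\log n\bigr).\qedhere
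\]
\end{proof}

\subsection{Removing the Last Coordinate (Proof of Lemma~\ref{lem:reduction})}

Take $f_\ell,g_\ell,p_\ell,\mu_\ell$ as in Fact~\ref{fct:mixture}. This time we expose both inputs from left to right. For $j\in[n]$, let
\[
a_{\ell j}(x)=\E_{\mu_\ell}[x_j\mid x_{<j}],\qquad b_{\ell j}(y)=\E_{\mu_\ell}[y_j\mid y_{<j}],
\]
and define
\[
G_j=\sum_\ell f_\ell g_\ell\cdot(a_{\ell j}b_{\ell j})^+,\qquad G_{n+j}=\sum_\ell f_\ell g_\ell\cdot(a_{\ell j}b_{\ell j})^- .
\]

\paragraph*{Rank.}
Since $|a_{\ell j}b_{\ell j}|\le1$, both functions lie between $0$ and $F\le1$. The identities $(ab)^+=a^+b^++a^-b^-$ and $(ab)^-=a^+b^-+a^-b^+$ split each term into two nonnegative terms of rank at most one. Hence $G_j,G_{n+j}\in\Rcal_{2N}$.

\paragraph*{Total Mean.}
By $|ab|\le(a^2+b^2)/2$ and Facts~\ref{fct:entropy} and~\ref{fct:mixture},
\[
\sum_{j=1}^{n}\E_\nu[G_j+G_{n+j}]=\sum_\ell p_\ell\sum_{j=1}^n\E_{\mu_\ell}|a_{\ell j}b_{\ell j}|\le\sum_\ell p_\ell D(\mu_\ell)\le\delta\ln(N/\delta).
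\]

\paragraph*{Fourier Coefficients.}
Write a set $T$ of size $k+1$ as $S\cup\{j\}$ with $j=\max T$ and $|S|=k$. Then $x_S$ is determined by $x_{<j}$ and $y_S$ by $y_{<j}$. Since $\mu_\ell$ is rectangular,
\[
\E_{\mu_\ell}[x_Ty_T]=\E_{\mu_\ell}[a_{\ell j}x_S]\,\E_{\mu_\ell}[b_{\ell j}y_S]=\E_{\mu_\ell}[a_{\ell j}b_{\ell j}\,x_Sy_S].
\]
Multiplying by $p_\ell$ and summing over $\ell$ gives
\[
\E_\nu[F\cdot x_Ty_T]=\E_\nu[(G_j-G_{n+j})\cdot x_Sy_S].
\]
Take absolute values and sum over $T$. Distinct sets $T$ give distinct pairs $(j,S)$, so the bound on $\Lambda_{k+1}(F)$ follows.\qed

\section{Higher Levels and Further Directions}\label{sec:further}

Lemma~\ref{lem:reduction} can be iterated, so higher levels need no new ingredient.

\begin{proposition}\label{prop:higher}
For every $k\ge1$, the XOR-fiber $h$ of a $d$-bit protocol satisfies
\[
L_{1,k}(h)\le O(d+k\log n)^{k-1/2}\sqrt{k\log n}.
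\]
\end{proposition}

\begin{proof}
Put $\tau=(2n^2)^{-k}$, $\lambda=\ln(2^{d+k}/\tau)$, and $B=6\sqrt{\lambda\ln(1/\tau)}$. We show by induction on $r\in[k]$ that every $G\in\Rcal_{2^{d+k-r}}$ with mean $\eps$ satisfies
\[
\Lambda_r(G)\le B\lambda^{r-1}\eps+(2n^2)^r\tau .
\]
If $\eps<\tau$, this follows from $\Lambda_r(G)\le n^r\eps$. Suppose $\eps\ge\tau$. The case $r=1$ follows from Theorem~\ref{thm:rank}. For $r\ge2$, Lemma~\ref{lem:reduction} gives $2n$ functions in $\Rcal_{2^{d+k-(r-1)}}$ of total mean at most $\lambda\eps$, and we add up the bounds that the induction hypothesis gives for them. Taking $r=k$ and using~\eqref{eq:protocol}, we obtain $L_{1,k}(h)\le2B\lambda^{k-1}+2$.
\end{proof}

Girish, Sinha, Tal, and Wu~\cite{GSTW23} conjecture that the correct exponent of $d$ is $k/2$. We do not prove this for any $k\ge2$. Our argument exploits cancellation in one index of each coefficient, and Lemma~\ref{lem:reduction} handles every other index by the triangle inequality, paying a factor $d$ where the conjecture allows $\sqrt d$. Reaching $d\cdot\mathrm{polylog}(n)$ at level two by this route would require cancellation between different values of $j$ as well.

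\end{document}
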